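# A short proof that twisted orbit-breaking algebras are recursive subhomogeneous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forough, Jeong and Strung constructed recursive subhomogeneous decompositions for the orbit-breaking algebras of minimal homeomorphisms twisted by line bundles. We give a short proof of their theorem directly from the defining relations. It rests on one norm identity and the extension of one scalar function, and it needs neither minimality nor metrizability. Their explicit description of the algebra by endomorphism bundles follows as a consequence.

## 1. Introduction

Let $X$ be a nonempty compact Hausdorff space, $\alpha:X\to X$ a homeomorphism, $\mathscr V$ a Hermitian line bundle over $X$, and $Y\subset X$ a closed set. Inner products are linear in the second variable. The space $\Gamma(\mathscr V)$ of continuous sections is a Hilbert $C(X)$-bimodule, denoted $\Gamma(\mathscr V,\alpha)$, with the pointwise right inner product and the actions
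$$(f\cdot\xi\cdot g)(x)=f(\alpha x)\,\xi(x)\,g(x).$$
The submodule $E=C_0(X\setminus Y)\cdot\Gamma(\mathscr V,\alpha)$ consists of the sections vanishing on $\alpha^{-1}(Y)$. Its Cuntz–Pimsner algebra $A=\mathcal O(E)$ is the *orbit-breaking algebra*.

Our only hypothesis is that
$$X=Y\cup\alpha(Y)\cup\dots\cup\alpha^{N-1}(Y)\quad\text{for some }N.\tag{H}$$
This holds if $\alpha$ is minimal and $Y$ has nonempty interior. Indeed, the translates of the interior then cover $X$, finitely many of them suffice, and we may apply a power of $\alpha$.

Applying $\alpha^{-N}$ to (H) shows that the first return time $r(y)=\min\{n\ge1:\alpha^ny\in Y\}$ is at most $N$ for all $y\in Y$. Let $r_1<\dots<r_K$ be its values, and put $Y_k=\{y\in Y:r(y)=r_k\}$.

A *recursive subhomogeneous (RSH) decomposition* of $A$ [Ph], with base spaces $Z_1,\dots,Z_l$ and matrix sizes $n_1,\dots,n_l$, is an isomorphism $A\cong B_l$, where $B_0=0$ and
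$$B_j=B_{j-1}\oplus_{C(Z_j^0,M_{n_j})}C(Z_j,M_{n_j})=\{(b,c):\varphi_j(b)=c|_{Z_j^0}\}.$$
Here $Z_j$ is compact Hausdorff, $Z_j^0\subset Z_j$ is closed and possibly empty, $Z_1^0=\emptyset$, and $\varphi_j:B_{j-1}\to C(Z_j^0,M_{n_j})$ is a unital homomorphism. All homomorphisms are $*$-homomorphisms.

**Theorem A.** *Assume* (H). *Then $A$ has an RSH decomposition, with base spaces $Z_1,\dots,Z_l$, such that:*

1. *$l\ge K$;*
2. *$\dim Z_j\le\dim X$ for all $j$, and there are $0=l_0<l_1<\dots<l_K=l$ with $\bigcup_{l_{k-1}<j\le l_k}Z_j=\overline{Y_k}$ for every $k$;*
3. *$n_j=r_k$ for $l_{k-1}<j\le l_k$, so the matrix sizes are exactly $r_1,\dots,r_K$.*

### Earlier work

For $X$ infinite and metrizable, $\alpha$ minimal and $Y$ with nonempty interior, Theorem A is the main theorem of Forough, Jeong and Strung [FJS, Theorem 8.8]. For trivial $\mathscr V$ it is due to Putnam [Pu] for clopen subsets of the Cantor set, and to Q. Lin in general; see [LP] and [GKPT, Theorem 11.3.19]. Lin's construction was extended to coefficient algebras by Archey, Buck and Phillips [ABP], and to small subgroupoids of transformation groupoids by Niu [N].

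Phillips [Ph] also gave an abstract criterion for the existence of some RSH decomposition of finite topological dimension. Subhomogeneity results and dimension bounds for twisted groupoids and twisted partial automorphisms appear in [CDGHV], [BL] and [Ke]. To my knowledge, the only earlier proof for arbitrary $\mathscr V$ that gives the base spaces in (2), with no restriction on $\dim X$, is that of [FJS].

### What is new

The contribution is the proof; the weaker hypotheses are a by-product. It simplifies [FJS] in three ways.

- **We subdivide the tower bases first.** The gluing set is then simply $Z_j\cap(Z_1\cup\dots\cup Z_{j-1})$. This removes the tensor powers of bimodules [FJS, §3], the endomorphism bundles [FJS, §6], and the appeal to the permanence results [Ph, Propositions 1.7 and 3.2].
- **One identity, (3) below, gives both injectivity and the existence of the gluing maps.** It replaces the gauge-invariant uniqueness theorem and the analysis of the boundary decomposition property [FJS, 8.1–8.6].
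- **We lift only one matrix entry.** One scalar function is extended from the bottom of a tower and then multiplied by generators. This replaces the extension of bundle sections across overlapping levels, one subdiagonal at a time [FJS, Lemma 7.8 and Theorem 8.7].

The tower representations we use are those of Lin and of [FJS], written in local frames. Trivializing over a finite closed cover is the device of [Ph, Proposition 1.7]. Averaging over the gauge action is standard, as is Lemma 3. Beyond elementary C\*-algebra theory, the proof uses only the theorems of Urysohn and Tietze.

Section 2 recalls the relations of $A$, and Section 3 proves Theorem A. Section 4 is not needed for that proof. It shows that the explicit description of $A$ in [FJS] is not lost.

## 2. The relations

The algebra $A$ is the universal C\*-algebra generated by a homomorphic image of $C(X)$ and a linear image of $E$, subject to
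$$f\xi g=f\cdot\xi\cdot g,\qquad \xi^*\eta=\langle\xi,\eta\rangle,\qquad \eta\xi^*=\langle\xi,\eta\rangle\circ\alpha^{-1}\tag{1}$$
for $f,g\in C(X)$ and $\xi,\eta\in E$. Its unit is $1\in C(X)$.

This is the usual presentation for a Hilbert bimodule [AEE]. For completeness, we check it against Katsura's definition [Ka]. Let $\phi$ be the left action on $E$. That definition imposes the first two relations. It also identifies each $f$ in $J=\phi^{-1}(\mathcal K(E))\cap(\ker\phi)^\perp$ with the image of $\phi(f)$ under $\theta_{\eta,\xi}\mapsto\eta\xi^*$.

Since $\mathscr V$ has rank one, $\theta_{\eta,\xi}=\phi(\langle\xi,\eta\rangle\circ\alpha^{-1})$. The functions $\langle\xi,\eta\rangle\circ\alpha^{-1}$ span a dense ideal of $C_0(X\setminus Y)$, and functions in $\ker\phi$ vanish on $X\setminus Y$. So $C_0(X\setminus Y)$ lies in $J$ and is mapped onto $\mathcal K(E)$. As $\phi$ is injective on $J$, we get $J=C_0(X\setminus Y)$. Katsura's last condition is therefore the third relation in (1).

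## 3. Proof of Theorem A

### Step 1. Towers

Each point of $\overline{Y_k}$ has a closed neighbourhood $Z$ in $\overline{Y_k}$ for which there are sections $s_i\in\Gamma(\mathscr V)$ with
$$|s_i|=1\ \text{ on }\alpha^i(Z)\qquad(0\le i<r_k-1).$$
To obtain them, multiply local unit sections by cutoff functions.

Cover each $\overline{Y_k}$ by finitely many such sets. List these as $Z_1,\dots,Z_l$, with those for $\overline{Y_k}$ in the positions $l_{k-1}<j\le l_k$, and put $n_j=r_k$ for these $j$. Then $n_1\le\dots\le n_l$. Since $Y$ is closed and $\alpha$ is continuous, we have:

- **(T1)** If $z\in Z_j$, then $z\in Y$ and $\alpha^{n_j}z\in Y$. In particular $r(z)\le n_j$.

By the order of the list, we also have:

- **(T2)** If $y\in Y$ and $r(y)<n_j$, then $y\in Z_p$ for some $p<j$.

Define
$$Z_j^0=Z_j\cap\bigcup_{p<j}Z_p,\qquad U_j=Z_j\setminus Z_j^0,\qquad S_j=\bigcup_{p\le j}\ \bigcup_{0\le i<n_p}\alpha^i(Z_p).$$
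Thus $S_j$ is the union of the first $j$ closed towers, and $S_0=\emptyset$.

**Lemma 1.**

(a) *$S_l=X$.*

(b) *If $z\in Z_j^0$, then $\alpha^iz\in S_{j-1}$ for $0\le i<n_j$.*

(c) *If $z\in U_j$, then $r(z)=n_j$, and $z$ lies outside the closed set $F_j=S_{j-1}\cup\bigcup_{0<i<n_j}\alpha^i(Z_j)$.*

*Proof.* For $x\in X$, let $\hat x$ be the first of the points $x,\alpha^{-1}x,\alpha^{-2}x,\dots$ that lies in $Y$. It exists by (H), and $x=\alpha^q\hat x$ with $0\le q<r(\hat x)$. So by (T1),
$$\hat x\in Z_p\ \Longrightarrow\ x\in S_p.$$

(a) This follows because the sets $Z_p$ cover $Y$.

(b) For $x=\alpha^iz$ we have $\hat x=\alpha^mz$ with $0\le m\le i$. It suffices to show that $\hat x\in Z_p$ for some $p<j$. If $m=0$, this is the hypothesis. If $m>0$, then $r(\hat x)\le n_j-m$ by (T1), and (T2) applies.

(c) By (T1) and (T2), $r(z)=n_j$. Suppose that $z=\alpha^iy$ with $y\in Z_p$, $p\le j$ and $0\le i<n_p$. Then $\alpha^{n_p-i}z\in Y$, so
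$$n_j=r(z)\le n_p-i\le n_j-i.$$
Hence $i=0$ and $z\in Z_p$, which forces $p=j$. ∎

### Step 2. Representations and a norm identity

Fix $j$, write $n=n_j$, and let $s_i$ be the sections chosen for $Z_j$. Let $e_0,\dots,e_{n-1}$ be the standard basis of $\mathbb C^n$, with matrix units $e_{i,m}$. For $f\in C(X)$, $\xi\in E$ and $z\in Z_j$, put
$$\pi_j(f)(z)=\sum_{i=0}^{n-1}f(\alpha^iz)\,e_{i,i},\qquad \pi_j(\xi)(z)=\sum_{i=0}^{n-2}\langle s_i,\xi\rangle(\alpha^iz)\,e_{i+1,i}.\tag{2}$$

The first relation in (1) is immediate. For the other two, let $w=\langle\xi,\eta\rangle$. Since $s_i(\alpha^iz)$ is a unit vector in a one-dimensional space,
$$\begin{aligned}
(\pi_j(\xi)^*\pi_j(\eta))(z)&=\operatorname{diag}\big(w(z),\dots,w(\alpha^{n-2}z),\,0\big),\\
(\pi_j(\eta)\pi_j(\xi)^*)(z)&=\operatorname{diag}\big(0,\,w(z),\dots,w(\alpha^{n-2}z)\big).
\end{aligned}$$
By (T1), $w(\alpha^{n-1}z)=w(\alpha^{-1}z)=0$. So these matrices are $\pi_j(w)(z)$ and $\pi_j(w\circ\alpha^{-1})(z)$, as required. Thus (2) defines a unital homomorphism $\pi_j:A\to C(Z_j,M_{n_j})$. By Lemma 1(a), this also shows that $C(X)$ embeds in $A$.

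By (1), $A$ is the closed linear span of $C(X)$, the words $\xi_1\cdots\xi_m$ with $m\ge1$ and $\xi_i\in E$, and the adjoints of these words. By universality there is a continuous circle action $\gamma$ on $A$ with $\gamma_t(f)=f$ and $\gamma_t(\xi)=t\xi$. Its average
$$P(a)=\int_{\mathbb T}\gamma_t(a)\,dt$$
fixes $C(X)$ and kills the words and their adjoints. Hence $P(A)=C(X)$. Moreover, $P(a^*a)=0$ implies $a=0$, because the integrand is then continuous and positive.

The homomorphism $\pi_j$ sends $C(X)$ to diagonal matrices, and the words and their adjoints to matrices with zero diagonal. By linearity and continuity, $\pi_j(P(a))$ is the diagonal part of $\pi_j(a)$ for every $a\in A$. Applying this to $a^*a$ gives
$$\boxed{\ \|\pi_j(a)(z)\,e_i\|^2=P(a^*a)(\alpha^iz)\ }\qquad(z\in Z_j,\ 0\le i<n_j).\tag{3}$$

### Step 3. Kernels

Put $\sigma_j=(\pi_1,\dots,\pi_j)$ and $I_j=\ker\sigma_j$, with $\sigma_0=0$ and $I_0=A$. By (3),
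$$I_j=\{a\in A: P(a^*a)\text{ vanishes on }S_j\}.\tag{4}$$
In particular $I_l=0$, by Lemma 1(a).

**Proposition 2.** *$\pi_j(I_{j-1})=\{c\in C(Z_j,M_{n_j}):c|_{Z_j^0}=0\}$.*

*Proof.* Let $a\in I_{j-1}$ and $z\in Z_j^0$. By (4) and Lemma 1(b), the right side of (3) is zero for all $i$. Hence $\pi_j(a)(z)=0$.

For the converse, write $n=n_j$. The image $\pi_j(I_{j-1})$ of a C\*-algebra is closed. So it suffices to show that it contains $g\,e_{i,m}$ for all $i,m$ and all $g\in C(Z_j)$ with compact support in $U_j$.

By Lemma 1(c), $g$ vanishes on $Z_j\cap F_j$. Tietze's theorem therefore gives $f\in C(X)$ with $f=g$ on $Z_j$ and $f=0$ on $F_j$. By (2),
$$f\in I_{j-1}\qquad\text{and}\qquad\pi_j(f)=g\,e_{0,0}.$$

Since $r=n$ on $U_j$, the compact sets $\alpha^i(\operatorname{supp}g)$ with $0<i<n$ miss $Y$. Choose $h\in C_0(X\setminus Y)$ equal to $1$ on all of them. Then $\xi_i=h\cdot s_i$ lies in $E$, and
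$$\pi_j(\xi_i)(z)\,e_i=h(\alpha^{i+1}z)\,e_{i+1}=e_{i+1}\qquad(z\in\operatorname{supp}g,\ 0\le i<n-1).$$
Put $v_0=1$ and $v_i=\xi_{i-1}\cdots\xi_0$, so that $\pi_j(v_i)(z)e_0=e_i$ for $z\in\operatorname{supp}g$. The element $v_ifv_m^*$ lies in the ideal $I_{j-1}$, and $\pi_j(v_ifv_m^*)=g\,e_{i,m}$. ∎

### Step 4. Gluing

**Lemma 3.** *Let $\sigma:A\to B$, $\pi:A\to C$ and $\rho:C\to D$ be unital homomorphisms, with $\sigma$ surjective and $\pi(\ker\sigma)=\ker\rho$. Then $\varphi(\sigma(a))=\rho(\pi(a))$ defines a unital homomorphism $\varphi:B\to D$, and*
$$(\sigma,\pi)(A)=\{(b,c)\in B\oplus C:\varphi(b)=\rho(c)\}.$$

*Proof.* Since $\rho\pi$ kills $\ker\sigma$, the map $\varphi$ is well defined, and the inclusion $\subset$ holds. Conversely, let $(\sigma(a),c)$ belong to the right side. Then $c-\pi(a)\in\ker\rho$, so $c-\pi(a)=\pi(a')$ for some $a'\in\ker\sigma$. The element $a+a'$ maps to $(\sigma(a),c)$. ∎

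Put $B_j=\sigma_j(A)$. By Proposition 2, Lemma 3 applies to $\sigma_{j-1}$, $\pi_j$ and restriction to $Z_j^0$. It gives
$$B_j=B_{j-1}\oplus_{C(Z_j^0,M_{n_j})}C(Z_j,M_{n_j})\qquad(1\le j\le l).$$
Since $I_l=0$, we have $A\cong B_l$. Each $Z_j$ is closed in $X$, so $\dim Z_j\le\dim X$. The remaining assertions hold by the choice of the $Z_j$ and $n_j$. This proves Theorem A. ∎

**Remarks.** If $\mathscr V$ is trivial, one may take $Z_k=\overline{Y_k}$ and $s_i=1$. Then $Z_k^0=\overline{Y_k}\setminus Y_k$, and we obtain Lin's decomposition.

As in the statement of [FJS, Theorem 8.8], the length $l$ here is the number of base spaces. In [Ph] the length is one less. The proof allows a set to be listed twice, so the bound "length at least $K$" can be met in either convention.

## 4. The description by endomorphism bundles

We now recover [FJS, Theorems 8.6 and 8.7] from Proposition 2. Let $L_0$ be the trivial line bundle, and put
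$$L_i=(\alpha^{i-1})^*\mathscr V\otimes\dots\otimes\alpha^*\mathscr V\otimes\mathscr V,\qquad \mathscr D_k=(L_0\oplus\dots\oplus L_{r_k-1})|_{\overline{Y_k}},\qquad\mathscr M_k=\operatorname{End}\mathscr D_k.$$

For $l_{k-1}<j\le l_k$, the vectors $s_{i-1}(\alpha^{i-1}z)\otimes\dots\otimes s_0(z)$, with $0\le i<r_k$, form an orthonormal frame of $\mathscr D_k$ over $Z_j$. (The empty product is $1$.) In this frame, (2) gives the matrices of the maps
$$v\mapsto f(\alpha^iz)\,v,\qquad v\mapsto\xi(\alpha^iz)\otimes v\qquad(v\in(L_i)_z).\tag{5}$$
The second map is zero when $i=r_k-1$. These formulas do not depend on $j$. Hence these $\pi_j$ agree on overlaps, first on generators and then on all of $A$. They patch to a unital homomorphism $\Pi_k:A\to\Gamma(\mathscr M_k)$.

By (T1) and (T2),
$$\partial_k:=\overline{Y_k}\setminus Y_k=\overline{Y_k}\cap\bigcup_{p\le l_{k-1}}Z_p,$$
which is a closed set. For $z\in\partial_k$, let $0=R_0<\dots<R_m=r_k$ be the times in $[0,r_k]$ at which the orbit of $z$ visits $Y$. For $q<m$, the point $y_q=\alpha^{R_q}z$ lies in some $Y_{t_q}$ with $t_q<k$. Since $(L_{R_q+i})_z=(L_i)_{y_q}\otimes(L_{R_q})_z$, we have
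$$(\mathscr D_k)_z=\bigoplus_{q<m}(\mathscr D_{t_q})_{y_q}\otimes(L_{R_q})_z.$$
Following [FJS], a tuple $(b_1,\dots,b_K)\in\bigoplus_k\Gamma(\mathscr M_k)$ has the *boundary decomposition property* if
$$b_k(z)=\bigoplus_{q<m}b_{t_q}(y_q)\otimes1\qquad\text{for all $k$ and all }z\in\partial_k.\tag{6}$$

**Theorem B.** *Assume* (H). *The algebras $A_0=0$ and $A_k=(\Pi_1,\dots,\Pi_k)(A)$ satisfy*
$$A_k=A_{k-1}\oplus_{\Gamma(\mathscr M_k|_{\partial_k})}\Gamma(\mathscr M_k),$$
*with gluing map given by the right side of* (6). *The map $\Pi=(\Pi_1,\dots,\Pi_K)$ is an isomorphism of $A$ onto the algebra of tuples with the boundary decomposition property.*

*Proof.* The kernel of $(\Pi_1,\dots,\Pi_k)$ is $I_{l_k}$, so $\Pi$ is injective. Every $\xi\in E$ vanishes at the points $\alpha^{R_{q+1}-1}z$. So by (5), the tuple $\Pi(a)$ satisfies (6) when $a$ is a generator, and hence for all $a\in A$. In particular, every section in $\Pi_k(I_{l_{k-1}})$ vanishes on $\partial_k$.

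For the converse, put $W_j=\overline{Y_k}\cap\bigcup_{p\le j}Z_p$. Suppose that $l_{k-1}<j\le l_k$ and that $b\in\Gamma(\mathscr M_k)$ vanishes on $W_{j-1}$. Since $Z_j^0\subset W_{j-1}$, Proposition 2 gives $a\in I_{j-1}\subset I_{l_{k-1}}$ with $\Pi_k(a)=b$ on $Z_j$. The section $\Pi_k(a)$ vanishes on $\partial_k$ and on each $Z_p$ with $l_{k-1}<p<j$. Thus $b-\Pi_k(a)$ vanishes on $W_j$.

Iterating from $W_{l_{k-1}}=\partial_k$ to $W_{l_k}=\overline{Y_k}$ shows that every section vanishing on $\partial_k$ lies in $\Pi_k(I_{l_{k-1}})$. Lemma 3 now gives the pullback formula, and (6) identifies the gluing map. The description of $\Pi(A)$ follows by induction on $k$. ∎
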